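\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage{anysize}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\n}{\mathbf n}

\begin{document}
\title{Partition of several measures in prescribed proportions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Any $d$ measures in $\R^d$ can be cut simultaneously into $q$ equal convex parts. R.~Karasev asked what happens if the parts have prescribed unequal sizes. We answer this question in all dimensions that are large compared to $q$: the proportions can always be attained if and only if they arise from repeated subdivision into equal parts. In particular, only finitely many proportions are possible for a given $q$.

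We also show that in every dimension there are four measures and a number $\alpha<1/2$ such that no convex set contains exactly the fraction $\alpha$ of each measure.
\end{abstract}

\maketitle

\section{Introduction}

We study convex partitions that divide several measures in the same proportions. By a \emph{mass} we mean an absolutely continuous probability measure on $\R^d$ with compact support.

\begin{defn}
Let $\alpha=(\alpha_1,\ldots,\alpha_q)$ be positive numbers with sum $1$. An \emph{$\alpha$-partition} of masses $\mu_1,\ldots,\mu_m$ is a covering of $\R^d$ by closed convex sets $V_1,\ldots,V_q$ with pairwise disjoint interiors such that
$$
\mu_i(V_j)=\alpha_j\quad\text{for all } i \text{ and } j.
$$
\end{defn}

Karasev~\cite{kar2010} and Sober\'on~\cite{sob2012}, see also~\cite{kha2014}, proved that any $d$ masses in $\R^d$ have a $(1/q,\ldots,1/q)$-partition. The problem of finding $\alpha$-partitions for other $\alpha$ is posed in the introduction of~\cite{kar2010}, along with the guess that convex parts do not suffice for several measures when $d\ge 3$.

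One mass has an $\alpha$-partition for every $\alpha$~\cite{aah1998}. For two masses and $q\ge2$ it is necessary that all $\alpha_j\le 1/2$, as two concentric balls of very different sizes show. For the area and the boundary length of a plane convex body this condition is also sufficient~\cite{kaka2002}. Partitions of two masses in the plane by fans with unequal parts were studied in~\cite{bm2001,bb2007}.

Some unequal proportions are obtained for free, since the equipartition theorem can be applied again to any of the parts.

\begin{defn}
A finite family of positive numbers is \emph{iterated} if it consists of one number, or if it can be split into at least two iterated subfamilies with equal sums.
\end{defn}

Our main result is that in high dimension nothing else is possible.

\begin{thm}
\label{main}
For any integers $q\ge 2$ and $c\ge 0$ there exists $d_0(q,c)$ such that for all $d\ge d_0(q,c)$ and all $\alpha=(\alpha_1,\ldots,\alpha_q)$ the following are equivalent:
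\begin{enumerate}
\item any $d$ masses in $\R^d$ have an $\alpha$-partition;
\item any $d-c$ masses in $\R^d$ have an $\alpha$-partition;
\item $\alpha$ is iterated.
\end{enumerate}
\end{thm}

For $q=3$ the theorem leaves only $(\frac13,\frac13,\frac13)$ and $(\frac12,\frac14,\frac14)$, up to order. It excludes every vector with an entry that is not a unit fraction, however small the entries are, and also vectors such as $(\frac12,\frac13,\frac16)$. Counting parameters does not explain this. Generalized Voronoi partitions alone depend on $(d+1)(q-1)-1$ parameters, while $d$ masses impose $d(q-1)$ equations.

One can ask for much less, namely for a single convex set containing the same fraction $\alpha$ of every mass. Akopyan and Karasev~\cite{ak2013} proved that for $d+1$ masses in $\R^d$ this is always possible if and only if $\alpha=1/m$ with $m$ an integer. For two masses in the plane every $\alpha\le 1/2$ is possible~\cite{bb2007,aich2018}, and by projection the same holds in any higher dimension. It is natural to expect this for $d$ masses in $\R^d$; to our knowledge the question was open for every $d\ge3$ (see~\cite{rps2022} for a survey of the area). The answer is negative for $d\ge 4$, and already four masses are too many in any dimension.

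\begin{thm}
\label{island}
For every $d\ge 2$ there exists $\epsilon>0$ with the following property. For every $\alpha\in(1/2-\epsilon,1/2)$ there are masses $\mu_1,\ldots,\mu_4$ in $\R^d$ such that no convex set $C$ satisfies
$$
\mu_1(C)=\mu_2(C)=\mu_3(C)=\mu_4(C)=\alpha.
$$
\end{thm}

The closest earlier result is the counterexample of~\cite{ak2013} for $d+1$ masses. Like that example and the lower bound of Stromquist and Woodall~\cite{sw1985}, our proof of Theorem~\ref{main} uses a one-dimensional obstruction, here L\'evy's example~\cite{levy1934} for the universal chord theorem. We place many masses on segments in such a way that a partition cuts most of the segments into intervals, in orders determined by the normals of its walls. The problem then becomes one about these normals alone, and there are enough masses left to test them. In Theorem~\ref{island} three masses force $C$ to be close to a half-space from a piecewise linear family, and the fourth comes from the Hahn--Banach theorem. Counterexamples for the more rigid partitions by hyperplanes were found recently in~\cite{sob2026,fri2026,ms2026}; we do not use them.

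\begin{rem}
We do not estimate $d_0(q,c)$, and Theorem~\ref{main} says nothing about small dimensions. Section~\ref{example-sec} contains an explicit example and lists the cases that we have not settled.
\end{rem}

\section{Proof of Theorem~\ref{main}}
\label{main-sec}

The implication $(3)\Rightarrow(1)$ follows by induction on $q$. We split $\alpha$ into iterated subfamilies with equal sums, take an equipartition with one part for each subfamily, and subdivide each part using the normalized restrictions of the masses. Clearly $(1)\Rightarrow(2)$, so it remains to prove $(2)\Rightarrow(3)$.

Put $Q=\{1,\ldots,q\}$ and $\alpha(A)=\sum_{j\in A}\alpha_j$ for $A\subseteq Q$. Let $\sigma$ be the uniform probability measure on the unit sphere $S^{r-1}\subset\R^r$.

\begin{defn}
A \emph{direction system} $\n$ is a family of unit vectors $n_{ij}=-n_{ji}\in\R^r$, where $i\ne j\in Q$. A vector $e\in S^{r-1}$ is \emph{regular} if it is orthogonal to none of them. For regular $e$ put
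$$
P_j(e)=\{i\ne j : \langle n_{ij},e\rangle>0\}.
$$
The system is \emph{transitive} if for every regular $e$ the relation $i\in P_j(e)$ is a linear order on $Q$.
\end{defn}

A violation of transitivity survives small perturbations, so the transitive systems form a compact set $\mathcal N$. They are the ``three-dependent'' families of directions used in compactifications of configuration spaces~\cite{sin2004}.

\begin{defn}
A \emph{test} for $\alpha$ is a family of continuous functions $\Gamma(\cdot,A):S^{r-1}\to\R$, $A\subseteq Q$, such that $\Gamma(\cdot,\emptyset)=\Gamma(\cdot,Q)=0$, and $\Gamma(\cdot,A)=\Gamma(\cdot,A')$ whenever $\alpha(A)=\alpha(A')$. Its \emph{value} $\Gamma[\n]\in\R^q$ at $\n\in\mathcal N$ has coordinates
$$
\Gamma[\n]_j=\int_{S^{r-1}}\bigl(\Gamma(e,P_j(e)\cup\{j\})-\Gamma(e,P_j(e))\bigr)\,d\sigma(e).
$$
\end{defn}

The following lemma is proved in Section~\ref{tests-sec}.

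\begin{lem}
\label{tests}
There exists $r=r(q,c)$ such that for every $\alpha$ that is not iterated there are $r-1-c$ tests whose values have no common zero on $\mathcal N$.
\end{lem}

The next lemma turns tests into masses.

\begin{lem}
\label{segments}
Let $e_1,\ldots,e_k\in S^{r-1}$, and let $f_{l,s}$ $(1\le l\le m$, $1\le s\le k)$ be bounded measurable functions on $[0,1]$ with zero integrals. Suppose that any $k+m$ masses in $\R^{k+r-1}$ have an $\alpha$-partition. Then there are a direction system $\n$ and measurable functions $w_{j,s}:[0,1]\to[0,1]$ such that
\begin{equation}
\label{w-eq}
\sum_{j=1}^q w_{j,s}=1,\qquad \int_0^1 w_{j,s}=\alpha_j,\qquad \sum_{s=1}^k\int_0^1 f_{l,s}w_{j,s}=0.
\end{equation}
Moreover, whenever $\langle n_{ij},e_s\rangle>0$, there is a point $t_0$ such that $w_{i,s}=0$ almost everywhere to the right of $t_0$ and $w_{j,s}=0$ almost everywhere to the left of $t_0$.
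\end{lem}

\begin{proof}
Let $v_1,\ldots,v_k$ be the vertices of a simplex in $\R^{k-1}$, and consider the segments
$$
p_s(t)=(v_s,te_s)\in\R^{k-1}\times\R^r,\qquad 0\le t\le 1.
$$
Let $b$ be a uniform random point of the unit ball, and let $\delta>0$. The first $k$ masses are the distributions of $p_s(t)+\delta b$, with $s$ fixed and $t$ uniform and independent of $b$. The other $m$ masses are the distributions of the same point when the pair $(s,t)$ has density $(1+\eta f_{l,s}(t))/k$. Here $\eta>0$ is so small that these densities are positive.

Take an $\alpha$-partition of these masses, and let $w^\delta_{j,s}(t)$ be the probability that $p_s(t)+\delta b\in V_j$. These functions satisfy~\eqref{w-eq}. Choose affine functions $\ell^\delta_{ij}=-\ell^\delta_{ji}$, with coefficient vectors of length $1$, that are nonpositive on $V_i$ and nonnegative on $V_j$. Along a sequence $\delta\to0$ the functions $\ell^\delta_{ij}$ converge to nonzero affine functions $\ell_{ij}$, and the $w^\delta_{j,s}$ converge weakly in $L^2$ to functions $w_{j,s}$ satisfying~\eqref{w-eq}.

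If $\ell_{ij}(p_s(t))>0$ then $w^\delta_{i,s}(t)=0$ for small $\delta$. Hence $w_{i,s}$ vanishes almost everywhere on the set where $\ell_{ij}(p_s(t))>0$. Likewise $w_{j,s}$ vanishes almost everywhere on the set where $\ell_{ij}(p_s(t))<0$. Both functions have positive integrals, so $\ell_{ij}$ has a zero on every segment.

Write $\ell_{ij}(x,y)=a_{ij}(x)+\langle n_{ij},y\rangle$. If $n_{ij}=0$ then $a_{ij}$ vanishes at all the $v_s$, and so $\ell_{ij}=0$, which is false. We can therefore rescale to get $|n_{ij}|=1$. When $\langle n_{ij},e_s\rangle>0$, the function $\ell_{ij}(p_s(t))$ strictly increases, and we take its zero for $t_0$.
\end{proof}

In particular, if $e_s$ is regular for $\n$, then the $w_{j,s}$ are the indicators of intervals that tile $[0,1]$. The relation $i\in P_j(e_s)$ is their order from left to right, and the $j$th interval is
\begin{equation}
\label{interval}
\bigl[\alpha(P_j(e_s)),\ \alpha(P_j(e_s)\cup\{j\})\bigr].
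\end{equation}

Now suppose that for infinitely many $d$ there is a vector $\alpha^{(d)}$ that satisfies (2) and is not iterated. Passing to a subsequence, we may assume that the equalities $\alpha^{(d)}(A)=\alpha^{(d)}(A')$ hold for the same pairs $A,A'$ for all $d$. Then all these vectors have the same tests. Fix $r$ and tests $\Gamma_1,\ldots,\Gamma_m$, $m=r-1-c$, given by Lemma~\ref{tests} for one of them. Fix also a sequence $e_1,e_2,\ldots$ equidistributed in $S^{r-1}$.

Put $k=d-r+1$, so that $k+m=d-c$. Let $f_{l,s}$ be the derivative of the piecewise linear function that interpolates the values $\Gamma_l(e_s,A)$ at the points $\alpha^{(d)}(A)$. It has zero integral, and
\begin{equation}
\label{l1}
\int_0^1|f_{l,s}|\le 2^{q+1}\max|\Gamma_l|.
\end{equation}
Lemma~\ref{segments} gives direction systems $\n^{(d)}$, and we may assume that they converge to a system $\n$.

For $\theta>0$ let $E_\theta$ be the set of $e\in S^{r-1}$ with $|\langle n_{ij},e\rangle|\ge\theta$ for all $i\ne j$. For large $d$ every $e\in E_\theta$ is regular for $\n^{(d)}$, and the sets $P_j(e)$ are the same for $\n^{(d)}$ and for $\n$. Every component of the set of regular vectors contains some $e_s$, so $\n$ is transitive.

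Divide the last equation of~\eqref{w-eq} by $k$ and let $d\to\infty$. By~\eqref{interval} and equidistribution, the terms with $e_s\in E_\theta$ converge to the integral defining $\Gamma_l[\n]_j$, taken over $E_\theta$. By~\eqref{l1} the other terms contribute at most a constant times $1-\sigma(E_\theta)$ in the limit. Letting $\theta\to0$ we obtain $\Gamma_l[\n]=0$ for every $l$. This contradicts the choice of the tests and proves the theorem.

\section{Proof of Lemma~\ref{tests}}
\label{tests-sec}

The \emph{rank} of a direction system is the dimension of the span of its vectors. We use most of the tests to exclude the systems of small rank. The remaining systems have a tree structure, and $q$ more tests impose divisibility conditions on the tree.

\begin{lem}
\label{generic}
If $m(q-1)>(q-2)\bigl(r+\binom q2\bigr)$, then there are $m$ tests whose values have no common zero among the transitive systems of rank at most $q-2$.
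\end{lem}

\begin{proof}
The value of a test belongs to the hyperplane $W\subset\R^q$ of vectors with zero sum, because the sum of the integrands telescopes. For every $\n\in\mathcal N$ the linear map $\Gamma\mapsto\Gamma[\n]$ is onto $W$. Indeed, take $\Gamma(e,A)=\chi(e)\gamma(\alpha(A))$, where $\chi$ has integral $1$ and is supported in one component of the set of regular vectors. The coordinates of $\Gamma[\n]$ are then the increments of $\gamma$ over $q$ intervals that tile $[0,1]$, and $\gamma$ is subject only to $\gamma(0)=\gamma(1)=0$.

The value $\Gamma[\n]$ is Lipschitz in $\n$, since the set of $e$ on which two unit vectors $n,n'$ have different signs has measure $O(|n-n'|)$. By compactness of $\mathcal N$ there is a finite-dimensional space $E$ of tests that maps onto $W$ for every $\n\in\mathcal N$. We give $E$ a Euclidean structure. The least nonzero singular value of these maps is bounded away from zero.

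A system of rank at most $q-2$ is described by $q-2$ orthonormal vectors in $\R^r$ and by the coordinates of the $n_{ij}$ with respect to them. So the transitive systems of such rank can be covered by $O(\epsilon^{-D})$ subsets of diameter at most $\epsilon$, where $D=(q-2)(r+\binom q2)$. Pick a system $\n$ in each subset. If a tuple $(\Gamma_1,\ldots,\Gamma_m)$ from the unit ball of $E^m$ has a common zero in this subset, then all $\Gamma_l[\n]$ are $O(\epsilon)$. Such tuples occupy volume $O(\epsilon^{m(q-1)})$. Since $m(q-1)>D$, letting $\epsilon\to0$ shows that almost every tuple is as required.
\end{proof}

For $j\in Q$ split $Q\setminus\{j\}$ into \emph{classes at $j$}, putting $i$ and $i'$ in one class when $n_{ij}=n_{i'j}$. Call a nonempty set $C\subseteq Q$ a \emph{module} if for every $l\notin C$ the vector $n_{il}$ does not depend on $i\in C$.

\begin{lem}
\label{rank}
A transitive system has rank at most $q-1$. If the rank equals $q-1$, then for every $j$ the distinct vectors among the $n_{ij}$ are linearly independent, and every class at $j$ is a module.
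\end{lem}

\begin{proof}
For distinct $i,j,l$ the origin lies in the convex hull of $n_{ij},n_{jl},n_{li}$. Otherwise some regular $e$ has positive product with all three, contrary to transitivity. If the coefficient of $n_{li}$ in this convex combination is zero, then $n_{ij}=n_{lj}$. Thus
\begin{equation}
\label{three}
n_{ij}\ne n_{lj}\quad\Longrightarrow\quad n_{il}\in\operatorname{span}(n_{ij},n_{lj}).
\end{equation}

Let $C_1,\ldots,C_t$ be the classes at $j$, let $u_1,\ldots,u_t$ be the corresponding vectors $n_{ij}$, and let $N_a$ be the span of the vectors with both indices in $C_a$. By~\eqref{three} the span of the whole system is
$$
\R u_1+\dots+\R u_t+N_1+\dots+N_t .
$$
The restriction of the system to $C_a$ is transitive, so $\dim N_a\le|C_a|-1$ by induction. This bounds the rank by $q-1$. In the case of equality the displayed sum is direct; in particular, the $u_a$ are independent.

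Assume equality, and let $i,i'\in C_a$ and $l\in C_b$ with $b\ne a$. By~\eqref{three}, both $n_{il}$ and $n_{i'l}$ lie in the span of $u_a$ and $u_b$. If they were different, then by~\eqref{three} again the nonzero vector $n_{ii'}\in N_a$ would lie in this span, which is impossible. So $C_a$ is a module.
\end{proof}

For positive reals we say that $x$ \emph{divides} $y$ if $y/x$ is an integer. By induction, every member of an iterated family divides the sum of the family.

\begin{lem}
\label{regroup}
Suppose that an iterated family has sum $bu$, where $b$ is a positive integer, and that all its members divide $u$. Then it can be split into $b$ iterated subfamilies with sum $u$ each.
\end{lem}

\begin{proof}
We use induction on the size of the family. If it has one member, then $b=1$. Otherwise it splits into $p\ge2$ iterated subfamilies with sums $bu/p$, and after merging some of them we may assume that $p$ is prime. If $p$ divides $b$, we apply the induction hypothesis to each subfamily. If not, then every member divides both $u$ and $bu/p$, and hence it divides $u/p$. By induction each subfamily splits into $b$ iterated families with sum $u/p$. We merge these $pb$ families into groups of $p$.
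\end{proof}

The next proof follows the usual modular decomposition of graphs~\cite{gal1967}.

\begin{lem}
\label{tree}
Suppose that a direction system and positive numbers $\alpha_1,\ldots,\alpha_q$ have the following properties for every $j$: no two of the vectors $n_{ij}$ are opposite, every class $C$ at $j$ is a module, and $\alpha_j$ divides $\alpha(C)$. Then the family $\alpha_1,\ldots,\alpha_q$ is iterated.
\end{lem}

\begin{proof}
We use induction on $q$; let $q\ge2$. Any two modules are nested or disjoint. Indeed, if $A,B$ are modules, $a\in A\setminus B$, $x\in A\cap B$, and $b\in B\setminus A$, then $n_{ax}=n_{ab}=n_{xb}$, so $n_{ax}$ and $n_{bx}$ are opposite. Singletons are modules, so the maximal proper modules $Q_1,\ldots,Q_t$ partition $Q$, and $t\ge2$.

Let $j\in Q_a$ and $b\ne a$. The module $Q_b$ is contained in a class at $j$. This class is a proper module, so it equals $Q_b$. The remaining classes at $j$ therefore partition $Q_a\setminus\{j\}$. It follows that $\alpha_j$ divides all the numbers $\alpha(Q_1),\ldots,\alpha(Q_t)$, including $\alpha(Q_a)$. It also follows that the restriction to $Q_a$ satisfies the hypotheses of the lemma, so the family $(\alpha_j)_{j\in Q_a}$ is iterated.

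The numbers $\alpha(Q_a)$ are commensurable. Let $u$ be the positive generator of the additive group they generate. Every $\alpha_j$ divides $u$, so by Lemma~\ref{regroup} each of the $t$ families splits into iterated subfamilies with sum $u$. Hence the whole family is iterated.
\end{proof}

We can now prove Lemma~\ref{tests}. Choose $r$ so large that $m=r-1-c-q$ satisfies the inequality of Lemma~\ref{generic}, and take the $m$ tests from that lemma. For each $j\in Q$ add the test $\Gamma^j(e,A)=\gamma_j(\alpha(A))$, where
$$
\gamma_j(t)=
\begin{cases}
t\sin^2(\pi/\alpha_j)-\sin^2(\pi t/\alpha_j), & \text{if } 1/\alpha_j\notin\mathbb Z,\\
t\sin^2(\pi t/\alpha_j), & \text{if } 1/\alpha_j\in\mathbb Z.
\end{cases}
$$
The first function is L\'evy's example. In both cases $\gamma_j(0)=\gamma_j(1)=0$. The increment $\gamma_j(t+\alpha_j)-\gamma_j(t)$ equals $\alpha_j\sin^2(\pi/\alpha_j)$ in the first case and $\alpha_j\sin^2(\pi t/\alpha_j)$ in the second. So it is nonnegative, and it can vanish only if $t\in\alpha_j\mathbb Z$.

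Suppose that all these $r-1-c$ tests vanish at some $\n\in\mathcal N$. Then $\n$ has rank $q-1$ and Lemma~\ref{rank} applies. The integrand of $\Gamma^j[\n]_j$ is nonnegative and locally constant on the set of regular vectors. Hence
$$
\alpha(P_j(e))\in\alpha_j\mathbb Z\quad\text{for every regular } e .
$$
Since the distinct vectors $n_{ij}$ are independent, every class at $j$ equals $P_j(e)$ for some regular $e$. Thus the hypotheses of Lemma~\ref{tree} hold, and $\alpha$ is iterated. This proves Lemma~\ref{tests}.

\section{Proof of Theorem~\ref{island}}

Let $B\subset\R^d$ be the closed unit ball and let $\mu$ be the normalized volume on $B$. For a unit vector $u$ put $B_u=\{x\in B:\langle x,u\rangle\ge0\}$. We are going to look at the part of $B$ missed by $C\cup(-C)$ when $C$ is nearly a half-ball. If $C$ is a cone, this part is modelled by the following object.

\begin{defn}
A \emph{plate} is a pair $(u,h)$, where $u\in S^{d-1}$ and $h$ is a seminorm on $\R^d$ with $h(u)=0$ and $\int_{u^\perp\cap B}h=1$. Integrals over hyperplanes are taken with respect to the $(d-1)$-dimensional volume. A finite measure $\Pi$ on the set of plates is \emph{uniform} if there is a constant $\kappa\ge0$ such that
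$$
\int\Bigl(\int_{u^\perp}\omega h\Bigr)d\Pi(u,h)=\kappa\int_{\R^d}\omega
$$
for all continuous functions $\omega$ with compact support.
\end{defn}

The normalization bounds the Lipschitz constant of $h$ in terms of $d$, so the space of plates is compact. It also shows that $\kappa>0$ when $\Pi\ne0$. The following lemma is proved in Section~\ref{plates-sec}.

\begin{lem}
\label{plates}
There is an odd continuous function on $S^{d-1}$ whose zero set $M$ has the following property: no nonzero uniform measure is concentrated on the plates with $u\in M$.
\end{lem}

Call a pair $(u,C)$ \emph{admissible} if $C\subseteq B_u$ is a compact convex set, $0\in C$, and $\mu(C)<1/2$. Let $\tau_C$ be the normalized volume on $B\setminus(C\cup(-C))$. Let $\mathcal D$ be the set of all limits $(u,\tau)$ of sequences $(u_i,\tau_{C_i})$, where the pairs $(u_i,C_i)$ are admissible, $\mu(C_i)\to1/2$, and $u\in M$. Here measures converge weakly. The set $\mathcal D$ is compact by a diagonal argument.

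We first describe its elements. After rotations tending to the identity we may assume that $u_i=u$. Write points as $x+tu$ with $x\in u^\perp$. Being convex, the sets $C_i$ eventually contain any compact subset of $\inte B_u$. Hence for any $\rho<1$ and large $i$, the set $C_i$ is given inside $\rho B$ by an inequality $t\ge g_i(x)$. The functions $g_i$ are convex and nonnegative, vanish at $0$, and tend to zero uniformly on $u^\perp\cap\rho B$. The complement of $C_i\cup(-C_i)$ is given there by $-g_i(-x)<t<g_i(x)$.

Divide the functions $g_i(x)+g_i(-x)$ by the volume of $B\setminus(C_i\cup(-C_i))$. We get nonnegative convex functions with integrals at most $1$, so a subsequence converges locally uniformly on $u^\perp\cap\inte B$. Consequently the restriction of $\tau$ to $\inte B$ is concentrated on $u^\perp$, and it has there an even convex density $g\ge0$ with $g(0)=0$.

Since $g(x/2)\le g(x)/2$, we have
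\begin{equation}
\label{half}
\tau(\tfrac12B)\le 2^{-d}\tau(\inte B)\le 2^{-d}.
\end{equation}
If $\tau(\frac12B)=2^{-d}$, then $\tau(\partial B)=0$ and $g(x/2)=g(x)/2$ for all $x$. By convexity $g$ is then positively homogeneous, and so it is the restriction of the seminorm of a unique plate $(u,h)$.

We claim that $\mu$ is not the average of $\tau$ with respect to any probability measure on $\mathcal D$. If it were, then almost every $\tau$ would give equality in~\eqref{half}, because $\mu(\frac12B)=2^{-d}$. We would obtain a probability measure on the plates with $u\in M$ satisfying the identity from the definition of uniformity inside $B$, and by homogeneity in all of $\R^d$. This contradicts Lemma~\ref{plates}.

These averages form a compact convex set of measures. By the Hahn--Banach theorem there is a continuous function $\psi$ on $B$ such that
$$
\int\psi\,d\mu=0,\qquad \int\psi\,d\tau>0\quad\text{for all }(u,\tau)\in\mathcal D .
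$$
All the measures involved are even, so we may take $\psi$ even. By the definition of $\mathcal D$ and compactness, there are an open neighborhood $U$ of $M$ and a number $\epsilon\in(0,1/2)$ such that $\int\psi\,d\tau_C>0$ for all admissible pairs with $u\in U$ and $\mu(C)>1/2-\epsilon$. For these pairs
\begin{equation}
\label{psi}
\int_C\psi\,d\mu=-\bigl(\tfrac12-\mu(C)\bigr)\int\psi\,d\tau_C<0 .
\end{equation}

Approximate the odd function of Lemma~\ref{plates} by an odd polynomial $p$ that has no zeros on $S^{d-1}\setminus U$. Integration over hemispheres multiplies the spherical harmonics of each odd degree by a nonzero constant~\cite[Section~3.4]{gro1996}. Hence there is a bounded odd function $\phi$ on $B$, depending only on $x/|x|$, such that $\int_{B_u}\phi\,d\mu=p(u)$ for all $u$. Decrease $\epsilon$ so that $|p|>\epsilon\sup|\phi|$ outside $U$. Then every admissible pair with $\mu(C)>1/2-\epsilon$ and $\int_C\phi\,d\mu=0$ has $u\in U$, and so it satisfies~\eqref{psi}.

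Now fix $\alpha\in(1/2-\epsilon,1/2)$ and a small $\eta>0$, and put
$$
\mu_1=\mu,\qquad \mu_2=(1+\eta\phi)\mu,\qquad \mu_3=(1+\eta\psi)\mu .
$$
Let $\mu_4$ be the normalized volume on $\delta B$. Suppose that for arbitrarily small $\delta$ some convex set $C_\delta$ has measure $\alpha$ with respect to all four masses. We may assume that $C_\delta$ is a closed subset of $B$, and that these sets converge to a convex set $C$ in the Hausdorff metric. Each $C_\delta$ meets $\delta B$ and does not contain it, so $0\in\partial C$. Hence $(u,C)$ is admissible for some $u$, and
$$
\mu(C)=\alpha,\qquad \int_C\phi\,d\mu=\int_C\psi\,d\mu=0 .
$$
This contradicts~\eqref{psi}. So for small $\delta$ the four masses are as required.

\section{Proof of Lemma~\ref{plates}}
\label{plates-sec}

The main point is that uniformity is inherited by the plates passing through a given point. The proof uses a classical cancellation: an even function homogeneous of degree $-d$, with zero mean on the sphere, has zero integral over every hyperplane missing the origin.

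\begin{lem}
\label{restrict}
If $\Pi$ is uniform and $z\in\R^d$, then the restriction of $\Pi$ to the plates with $u\perp z$ is uniform.
\end{lem}

\begin{proof}
Let $\omega$ be an even continuous function supported in a ball $aB$. Put
$$
s=\langle u,z\rangle,\qquad R(u,t)=\int_{\langle u,y\rangle=t}\omega(y)\,dy .
$$
The function $R$ is even in $t$. Applying uniformity to $\rho^{-d}\omega((x-z)/\rho)$ and substituting $x=z+\rho y$, we obtain
\begin{equation}
\label{split}
\kappa\int\omega=F(\rho)+G(\rho),
\end{equation}
where
$$
F(\rho)=\int\frac{h(z)}{\rho}\,R\Bigl(u,\frac s\rho\Bigr)d\Pi,\qquad
G(\rho)=\int\int_{\langle u,y\rangle=-s/\rho}\omega(y)\,\frac{h(z+\rho y)-h(z)}{\rho}\,dy\,d\Pi .
$$
The inner integral in $G(\rho)$ is bounded uniformly in $\rho$ and in the plate, and it vanishes when $|s|>a\rho$.

First choose $\omega\ge0$ so that $R(u,t)\ge1$ for $|t|\le1$. Then~\eqref{split} gives a constant $K$ such that
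\begin{equation}
\label{density}
\int_{|s|\le\rho}h(z)\,d\Pi\le K\rho\quad\text{for all }\rho>0 .
\end{equation}
In particular, $h(z)=0$ for almost all plates with $s=0$. For such plates $h(z+\rho y)=\rho h(y)$. So for any $\omega$ as above, dominated convergence gives
$$
\lim_{\rho\to0}G(\rho)=G_0:=\int_{s=0}\Bigl(\int_{u^\perp}\omega h\Bigr)d\Pi .
$$

Now let $\int\omega=0$, so that $F(\rho)\to-G_0$. Put $T(u,t)=\int_0^tR(u,t')\,dt'$. Since $R$ is even, $T(u,t)=\frac12\int\omega=0$ for $t\ge a$. Also $|T(u,t)|\le K't$ for $t\ge0$. For $s\ne0$ we have
$$
\int_{\rho_0}^1R\Bigl(u,\frac s\rho\Bigr)\frac{d\rho}{\rho^2}=\frac{T(u,|s|/\rho_0)-T(u,|s|)}{|s|}.
$$
The quantity $|T(u,|s|/\rho)|/|s|$ is at most $K'/\rho$, and it vanishes when $|s|>a\rho$. By~\eqref{density}, the integral $\int_{\rho_0}^1F(\rho)\,d\rho/\rho$ therefore stays bounded as $\rho_0\to0$. This is compatible with $F(\rho)\to-G_0$ only if $G_0=0$.

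Thus the measure $\omega\mapsto\int_{s=0}(\int_{u^\perp}\omega h)\,d\Pi$ annihilates all even functions with zero integral. It is even, so it is a multiple of the Lebesgue measure.
\end{proof}

Now we construct $M$. Choose $\theta\in(0,1)$ so small that the band $\{y:|\langle y,u\rangle|\le\theta\}$ has less than $1/d$ of the area of $S^{d-1}$. Cover the sphere by the interiors of finitely many spherical simplices of diameter less than $\theta$. Let $M_1,\ldots,M_N$ be all their facets, and let $z_i$ be a unit normal of the hyperplane spanned by $M_i$. After a small perturbation of the facet hyperplanes, any $d$ of the vectors $z_i$ are linearly independent. Put
$$
M=\bigcup_{i=1}^N\bigl(M_i\cup(-M_i)\bigr).
$$
Every component of $S^{d-1}\setminus M$ lies in one of the simplices, so it differs from its antipodal image. Choosing opposite signs on antipodal components, we obtain an odd continuous function $\pm\dist(\cdot,M)$ with zero set $M$.

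Suppose that a uniform measure $\Pi\ne0$ is concentrated on the plates with $u\in M$. Let $I$ be a maximal set of indices such that the plates with $u\perp z_i$ for all $i\in I$ have positive measure. Then $|I|\le d-1$. The restriction $\Pi'$ of $\Pi$ to these plates is nonzero, and it is uniform by repeated application of Lemma~\ref{restrict}. By maximality of $I$, for $\Pi'$-almost every plate the vector $u$ is not orthogonal to any $z_l$ with $l\notin I$. Hence $u$ lies in the compact set
$$
M'=\bigcup_{i\in I}\bigl(M_i\cup(-M_i)\bigr).
$$
Pick a point $u_i\in M_i$ for each $i\in I$. By the choice of $\theta$ there is a unit vector $y$ with $|\langle y,u_i\rangle|>\theta$ for all $i\in I$. Then $\langle y,u\rangle\ne0$ for all $u\in M'$. So some neighborhood of $y$ meets none of the hyperplanes $u^\perp$ with $u\in M'$, and the constant $\kappa$ of $\Pi'$ is zero. This contradiction proves Lemma~\ref{plates}.

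\section{An explicit example and the remaining cases}
\label{example-sec}

When some $\alpha_j$ is not a unit fraction, a single test suffices and Lemma~\ref{segments} gives examples of moderate size.

\begin{thm}
There are $23$ masses in $\R^{23}$ that have no $(\frac27,\frac27,\frac27,\frac17)$-partition.
\end{thm}

\begin{proof}
Assume the contrary. Apply Lemma~\ref{segments} with $r=2$, $k=22$, $m=1$, and pairwise nonparallel vectors $e_s$. For every $s$ let $f_{1,s}=f$, where $f$ equals $-21$ on the four odd sevenths of $[0,1]$ and $28$ on the three even ones.

Each of the vectors $n_{12},n_{13},n_{14}$ is orthogonal to at most one $e_s$. So for at least $19$ values of $s$ the function $w_{1,s}$ is the indicator of two consecutive sevenths, and $\int fw_{1,s}=1$. For each of the other values, $\int fw_{1,s}\ge-21\cdot\frac27=-6$. The sum over $s$ is at least $19-18>0$, contrary to~\eqref{w-eq}.
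\end{proof}

Two questions are left open. The first is which proportions are possible when the dimension is fixed and the number of parts is large. In the plane, Kaneko and Kano~\cite{kaka2003} conjectured, in a discrete form, that the condition $\alpha_j\le1/3$ is sufficient for two masses. Theorem~\ref{main} shows that no bound on the $\alpha_j$ can work for $d$ masses in all dimensions $d$, but it does not decide the planar conjecture. The second is whether Theorem~\ref{island} holds with three masses; this includes the case of three masses in $\R^3$.

\end{document}
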